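# Short Proofs of Sharp Self-Improvement and Exact Perimeter Formulas in Bourgain–Brezis–Mironescu Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_0:=(0,1)^n$ with $n\ge2$. Jia and Yan recently studied the Bourgain–Brezis–Mironescu functionals built from $L^q$ mean oscillations. We give short proofs of their two principal theorems.

(i) The space $\mathcal B_q(Q_0)$ equals $\mathcal B(Q_0)$ if and only if $q<\frac n{n-1}$.

(ii) For every measurable $E\subset Q_0$, the isotropic functional $I^*_{\varepsilon,q}(E)$ tends to $\frac12\min\{1,P(E,Q_0)\}$ when $q\le\frac n{n-1}$ and, in the plane, when $q\le q_*$ for some $q_*>\frac{19}9$.

The proof of (ii) needs neither the known case $q=1$, nor De Giorgi's structure theorem, nor a computer verification, and it gives the explicit value $q_*=2.115$. Its planar part rests on the fact that two disjoint open convex sets cannot both meet all three sides of a triangle.

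## 1. Introduction

In this article, $n\ge2$ and $Q_0:=(0,1)^n$. Bourgain, Brezis and Mironescu [4] introduced a BMO-type space $\mathcal B(Q_0)$ whose norm sums the mean oscillations over at most $\varepsilon^{1-n}$ disjoint cubes of edge length $\varepsilon$. Ambrosio, Bourgain, Brezis and Figalli [1] allowed the cubes to rotate. They showed that, for a characteristic function $\mathbf 1_E$, the resulting functional converges to $\frac12\min\{1,P(E,Q_0)\}$, where $P(E,Q_0)$ is the relative perimeter.

Jia and Yan [6] replaced the $L^1$ oscillation by the $L^q$ oscillation and proved the following results.

1. The resulting space $\mathcal B_q(Q_0)$ coincides with $\mathcal B(Q_0)$ exactly for $q\in(0,\frac n{n-1})$; see Theorem 2.2.
2. The perimeter formula persists for $q\in(0,\frac n{n-1}]$ and, if $n=2$, up to an unspecified exponent $q_*>\frac{19}9$; see Theorem 3.1.

To our knowledge, the proofs in [6] are the only ones available. We reprove both results in full. For the first, a good-$\lambda$ estimate and the triangle inequality take the place of sparse domination. For the second, each of the four parts of the argument becomes simpler.

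- **Lower bound.** In [6] this is deduced from the main theorem of [1]. We slide cubes along parallel columns until $E$ bisects them. This treats all exponents, and both finite and infinite perimeter.
- **Sections of a cube.** Jensen's inequality reduces every dimension to one integral, whose excess over the required bound is a square.
- **The plane.** The proof in [6] checks $102\,406$ parameter rectangles by computer. We test each square against two triangles, which leaves two elementary cases.
- **Localization.** One compactness lemma replaces the uniform blow-up on the reduced boundary and the two localization arguments built on it.

Section 2 treats self-improvement, and Section 3 the perimeter formula. Section 4 derives the companion results of [6] on preduals and characteristic functions. Remarks 2.4 and 3.8 identify the ideas taken from earlier work.

We end with notation and prerequisites. Cubes are open, $f_Q$ is the mean of $f$ on $Q$, $t_+:=\max\{t,0\}$, and $s'$ is the conjugate exponent of $s$. The letter $C$ and the symbols $\lesssim$ and $\sim$ involve constants depending only on $n$ and the exponents. Besides basic real analysis, we use the Brunn–Minkowski inequality and two facts from [2]. First, the embedding $BV(B)\subset L^1(B)$ is compact for a ball $B$. Second, every cube $Q$ satisfies the Sobolev–Poincaré inequality
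$$
\|f-f_Q\|_{L^{n/(n-1)}(Q)}\le C|Df|(Q).\tag{1.1}
$$

## 2. The Sharp Self-Improvement Range

For $q\in(0,\infty)$ and $f\in L^1(Q)$, put
$$
\operatorname{osc}_q(f;Q):=\Big[\frac1{|Q|}\int_Q|f-f_Q|^q\Big]^{1/q}.
$$
This quantity is nondecreasing in $q$.

**Definition 2.1.** For $\varepsilon\in(0,1]$, let $\mathscr F_\varepsilon$ consist of all families of at most $\varepsilon^{1-n}$ disjoint axis-parallel cubes in $Q_0$ of edge length $\varepsilon$. The space $\mathcal B_q(Q_0)$ consists of all $f\in L^1(Q_0)$, modulo constants, such that
$$
\|f\|_{\mathcal B_q}:=\sup_{\varepsilon\in(0,1]}\ \sup_{\{Q_j\}\in\mathscr F_\varepsilon}\varepsilon^{n-1}\sum_j\operatorname{osc}_q(f;Q_j)<\infty .
$$
We write $\mathcal B:=\mathcal B_1$.

**Theorem 2.2** ([6, Theorem 2.4]). *Let $q\in(0,\infty)$. Then $\mathcal B_q(Q_0)=\mathcal B(Q_0)$ if and only if $q<\frac n{n-1}$. In that case, $\|f\|_{\mathcal B_q}\sim\|f\|_{\mathcal B}$ for all $f\in L^1(Q_0)$.*

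We need only the following form of the Fefferman–Stein inequality [5]; see also [3]. We recall its standard proof.

**Lemma 2.3.** *Let $0<p\le1<r<\infty$ and $f\in L^1(Q)$. Put $h_Q:=\sup_R\operatorname{osc}_p(f;R)\mathbf 1_R$, where $R$ runs over the dyadic subcubes of $Q$, including $Q$. Then*
$$
\operatorname{osc}_r(f;Q)\le C|Q|^{-1/r}\|h_Q\|_{L^r(Q)}.
$$

*Proof.* Let $g:=|f-f_Q|^p$, and let $G$ be its dyadic maximal function on $Q$. Since $\big|g-|f_R-f_Q|^p\big|\le|f-f_R|^p$, we have $\operatorname{osc}_1(g;R)\le2h_Q^p$ on $R$. We claim that, for $\lambda>0$ and $\gamma\in(0,1)$,
$$
|\{G>2^{n+1}\lambda,\ 2h_Q^p\le\gamma\lambda\}|\le\gamma|\{G>\lambda\}|.
$$
If $\lambda<g_Q$, the set on the left is empty because $g_Q\le h_Q^p$. Otherwise, $\{G>\lambda\}$ is the union of the maximal dyadic cubes $R$ with $g_R>\lambda$, and these satisfy $g_R\le2^n\lambda$. The weak $(1,1)$ inequality for $(g-g_R)\mathbf 1_R$ gives
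$$
|R\cap\{G>2^{n+1}\lambda\}|\le\lambda^{-1}|R|\operatorname{osc}_1(g;R).
$$
This is at most $\gamma|R|$ if $R$ meets $\{2h_Q^p\le\gamma\lambda\}$, which proves the claim.

Take $s:=r/p$ and $\gamma:=2^{-(n+1)s-1}$. Integrate the claim against $\lambda^{s-1}\,d\lambda$ over $(0,N)$, absorb the term containing $\gamma$, and let $N\to\infty$. This gives $\int_Qg^s\le\int_QG^s\le C\int_Qh_Q^r$. ∎

*Proof of Theorem 2.2.* **Step 1.** *Equivalence of the norms.* By monotonicity in $q$, it suffices to prove $\|f\|_{\mathcal B_r}\lesssim M:=\|f\|_{\mathcal B_p}$ when $0<p\le1<r<\frac n{n-1}$ and $M<\infty$.

Fix $\{Q_j\}\in\mathscr F_\varepsilon$. Let $\mathcal U_k$ be the family of dyadic subcubes $R$ of the $Q_j$ that have edge length $\varepsilon_k:=2^{-k}\varepsilon$ and satisfy $\operatorname{osc}_p(f;R)>2M$. Any $\lfloor\varepsilon_k^{1-n}\rfloor\ge\frac12\varepsilon_k^{1-n}$ such cubes would contradict the definition of $M$. Hence $\mathcal U_k\in\mathscr F_{\varepsilon_k}$, and so $\sum_{R\in\mathcal U_k}\operatorname{osc}_p(f;R)\le M\varepsilon_k^{1-n}$. On $Q_j$ we have
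$$
h_{Q_j}\le2M+\sum_{k\ge0}\ \sum_{R\in\mathcal U_k,\,R\subset Q_j}\operatorname{osc}_p(f;R)\mathbf 1_R .
$$
Since $n-1<n/r$, Lemma 2.3 and the triangle inequality in $L^r$ yield
$$
\varepsilon^{n-1}\sum_j\operatorname{osc}_r(f;Q_j)\lesssim M+M\sum_{k\ge0}2^{k(n-1-n/r)}\lesssim M .
$$

**Step 2.** *Sharpness.* For $k\ge0$, let $\delta_k:=2^{-n^k}$ and $f_k(x):=\delta_k^{1-n}(1-|x|/\delta_k)_+$ on $Q_0$. Then $\|f_k\|_{L^1}\le\delta_k$, $\|\nabla f_k\|_{L^1}\le1$ and $\|\nabla f_k\|_{L^\infty}=1/\delta_{k+1}$. These three bounds and (1.1) give, for $\{Q_j\}\in\mathscr F_\varepsilon$,
$$
\varepsilon^{n-1}\sum_j\operatorname{osc}_1(f_k;Q_j)\lesssim\min\Big\{\frac{\delta_k}\varepsilon,\ 1,\ \frac\varepsilon{\delta_{k+1}}\Big\}.
$$
The sum over $k$ is bounded uniformly in $\varepsilon$, so $f:=\sum_kf_k\in\mathcal B(Q_0)$. However, $\int f_k^{n/(n-1)}$ is a positive constant independent of $k$, and therefore $\int f^{n/(n-1)}\ge\sum_k\int f_k^{n/(n-1)}=\infty$. Testing with the single cube $Q_0$ shows that $f\notin\mathcal B_q(Q_0)$ for $q\ge\frac n{n-1}$. ∎

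**Remark 2.4.** The splitting at height $2M$ comes from [6, Proposition 2.7], where it is applied to a sparse family. The existence of a function in $\mathcal B\setminus L^{n/(n-1)}$ is due to [4, Proposition 3], and Step 2 is included only for completeness.

## 3. Exact Perimeter Formulas

### 3.1. The Main Theorem

From now on, cubes may have any orientation. For measurable $E\subset Q_0$, define
$$
I^*_{\varepsilon,q}(E):=\sup\ \varepsilon^{n-1}\sum_j\operatorname{osc}_q(\mathbf 1_E;Q_j),
$$
where the supremum is over all families of at most $\varepsilon^{1-n}$ disjoint cubes in $Q_0$ of edge length $\varepsilon$. Put
$$
q_2:=2.115>\tfrac{19}9,\qquad q_n:=\tfrac n{n-1}\quad\text{for }n\ge3.
$$
The following is [6, Theorem 5.3] with an explicit planar exponent.

**Theorem 3.1.** *For every measurable $E\subset Q_0$ and every $q\in(0,q_n]$,*
$$
\lim_{\varepsilon\to0^+}I^*_{\varepsilon,q}(E)=\frac12\min\{1,P(E,Q_0)\}.
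$$

If $\theta=|E\cap Q|/|Q|$, then
$$
\operatorname{osc}_q(\mathbf 1_E;Q)=\Phi_q(\theta):=\Big\{\theta(1-\theta)\big[(1-\theta)^{q-1}+\theta^{q-1}\big]\Big\}^{1/q},
$$
with $\Phi_q(0)=\Phi_q(1)=0$. Note that $\Phi_q(\theta)=\Phi_q(1-\theta)$ and $\Phi_q(\frac12)=\frac12$.

When $E$ has finite perimeter in an open set, we write $D\mathbf 1_E=\nu_E\mu_E$ there, with $\mu_E:=|D\mathbf 1_E|$ and $|\nu_E|=1$. The *excess* of $E$ in a Borel set $U$ is
$$
\operatorname{Exc}(E,U):=\mu_E(U)-|D\mathbf 1_E(U)|=\min_{|\nu|=1}\frac12\int_U|\nu_E-\nu|^2\,d\mu_E .
$$
Both bounds in Theorem 3.1 use the following observation.

**Lemma 3.2.** *Let $P(E,Q_0)<\infty$. There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0^+$, such that*
$$
\sum_j\operatorname{Exc}(E,U_j)\le N\omega(\delta)
$$
*whenever the Borel sets $U_j\subset Q_0$ have diameter at most $\delta$ and no point lies in more than $N$ of them.*

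*Proof.* Let $g\in C^1_c(Q_0;\mathbb R^n)$ with $|g|\le1$, and pick $x_j\in U_j$. Since $|D\mathbf 1_E(U_j)|\ge g(x_j)\cdot D\mathbf 1_E(U_j)$,
$$
\operatorname{Exc}(E,U_j)\le\int_{U_j}\big(1-g\cdot\nu_E+\delta\operatorname{Lip}(g)\big)\,d\mu_E .
$$
The integrand is nonnegative. Let $\omega(\delta)$ be the infimum over $g$ of its integral on $Q_0$. By the definition of perimeter, $\sup_g\int g\cdot\nu_E\,d\mu_E=\mu_E(Q_0)$, so $\omega(\delta)\to0$. ∎

### 3.2. Counting Bisected Cubes

Call a cube $Q$ *bisected* if $|E\cap Q|=\frac12|Q|$. Let $N_\varepsilon(U)$ be the largest number of disjoint bisected cubes of edge length $\varepsilon$ in $U$.

**Lemma 3.3.** *Let $E\subset Q_0$ be measurable, $U\subset Q_0$ open and convex, and $\nu$ a unit vector. For every $\phi\in C^1_c(U)$ with $|\phi|\le1$,*
$$
\liminf_{\varepsilon\to0^+}\varepsilon^{n-1}N_\varepsilon(U)\ge\int_E\partial_\nu\phi .
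$$
*If $\nu$ is a coordinate vector, axis-parallel cubes suffice.*

*Proof.* Choose coordinates $(x',s)\in\mathbb R^{n-1}\times\mathbb R$ in which $\nu=e_n$. Tile $\mathbb R^{n-1}$, up to a null set, by cubes $D$ of edge length $\varepsilon$. Put
$$
Q(D,s):=D\times(s-\tfrac\varepsilon2,s+\tfrac\varepsilon2),\qquad A_\varepsilon:=\bigcup_D\big\{(x',s):x'\in D,\ |E\cap Q(D,s)|>\tfrac12\varepsilon^n\big\}.
$$
By the Lebesgue density theorem, $\mathbf 1_{A_\varepsilon}\to\mathbf 1_E$ almost everywhere.

Let $T_D$ be the compact interval, possibly empty, of those $s$ for which $\overline D\times\{s\}$ meets the convex hull of $\operatorname{supp}\phi$. For small $\varepsilon$, all cubes $Q(D,s)$ with $s\in T_D$ lie in $U$. The set $Z_D$ of $s\in T_D$ for which $Q(D,s)$ is bisected is closed. Define
$$
s_1:=\min Z_D,\qquad s_{i+1}:=\min\big(Z_D\cap[s_i+\varepsilon,\infty)\big)
$$
for as long as possible, and let $N_D\ge0$ be the number of points obtained. The cubes $Q(D,s_i)$ are disjoint, so $\sum_DN_D\le N_\varepsilon(U)$.

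Fix $x'\in D$. The intervals $[s_i,s_i+\varepsilon)$ cover $Z_D$. By the intermediate value theorem, $\mathbf 1_{A_\varepsilon}(x',\cdot)$ is constant on each component of their complement in $T_D$. Outside a set of length at most $N_D\varepsilon$, it therefore agrees on $T_D$ with a $\{0,1\}$-valued step function that jumps only at the points $s_i$. Since $\phi(x',\cdot)$ is supported in $T_D$,
$$
\int_{\mathbb R}\mathbf 1_{A_\varepsilon}(x',s)\,\partial_s\phi(x',s)\,ds\le N_D\big(1+\varepsilon\|\nabla\phi\|_{L^\infty}\big).
$$
Integrate over $x'\in D$, sum over $D$, and let $\varepsilon\to0^+$. ∎

### 3.3. The Cube-Section Inequality

**Lemma 3.4.** *Let $S$ be a unit cube, $H$ a half-space, and $\theta:=|H\cap S|$. Then*
$$
2\Phi_{n/(n-1)}(\theta)\le[4\theta(1-\theta)]^{(n-1)/n}\le\mathcal H^{n-1}(\partial H\cap S).
$$

*Proof.* The first inequality holds because $(1-\theta)^{q-1}+\theta^{q-1}\le2^{2-q}$ for $q\in[1,2]$.

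For the second, we may assume that $S$ is centered at the origin and $z:=2\theta\in(0,1]$. Let $\nu$ be the outer unit normal of $H$, and put
$$
\alpha:=\tfrac{n-1}n,\qquad F(s):=|S\cap\{x\cdot\nu<s\}|.
$$
For $r\in(0,1]$, define $s(r)\le0$ by $F(s(r))=r/2$. The section has area $A:=F'(s(z))$.

By the Brunn–Minkowski inequality, $(F')^{1/(n-1)}$ and $F^{1/n}$ are concave on $\{0<F<1\}$. Since $F'$ is even, it is nondecreasing for $s\le0$, while $F'/F^\alpha$ is nonincreasing. Hence
$$
F'(s(r))\le A\,m(r)^{-\alpha},\qquad\text{where }m(r):=\min\{1,z/r\}.
$$
As $s(1)=0$, this gives $|s(r)|\ge\frac1{2A}\int_r^1m^\alpha$. Moreover, $\int_0^1s(r)^2\,dr=\int_S(x\cdot\nu)^2\,dx=\frac1{12}$. Fubini's theorem and Jensen's inequality now give
$$
A^2\ge\int[m(u)m(v)]^\alpha\,d\pi\ge\Big(\int\sqrt{m(u)m(v)}\,d\pi\Big)^{2\alpha},
$$
because $d\pi:=3\min\{u,v\}\,du\,dv$ is a probability measure on $(0,1)^2$ and $2\alpha\ge1$. Integrating first over $u<v$, we find
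$$
\int\sqrt{m(u)m(v)}\,d\pi=z^3+\int_z^1\big(4zv-z^{5/2}v^{-1/2}\big)\,dv=z(2-z)+z^2(1-\sqrt z)^2 .
$$
Since $z(2-z)=4\theta(1-\theta)$, the lemma follows. ∎

### 3.4. The Planar Inequality Beyond $q=2$

For $q>2$, a chord near a corner of the square is shorter than $2\Phi_q(\theta)$. We make up the difference with triangles.

Say that a set *spans* a triangle if it meets each of its three closed sides. Then
$$
\text{two disjoint open convex sets cannot span the same triangle.}\tag{3.1}
$$
Indeed, some affine function is positive on one set and negative on the other. It would have opposite signs at the two ends of every side, which is impossible for three vertices.

Let $\rho:=1/\sqrt8$. For a unit vector $\nu\in\mathbb R^2$, let $\Delta(\nu)$ be the triangle with apex $\rho\nu$ and base $[-2\rho\nu^\perp,2\rho\nu^\perp]$. For a square $Q$ of edge length $\varepsilon$, define
$$
w_Q(x,\nu):=\frac45\mathbf 1_Q(x)+\frac1{10}\#\big\{\sigma\in\{1,-1\}:Q\text{ spans }x+\varepsilon\Delta(\sigma\nu)\big\}.\tag{3.2}
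$$

**Proposition 3.5.** *Let $S$ be a unit square and $H$ a half-plane with unit normal $\nu$. Then*
$$
2\Phi_{q_2}(|H\cap S|)\le W:=\int_{\partial H}w_S(x,\nu)\,d\mathcal H^1(x).
$$

The exponent enters only through the next lemma.

**Lemma 3.6.** *For $\theta\in[0,1]$,*
$$
2\Phi_{q_2}(\theta)\le\min\Big\{\tfrac74\,\theta^{7/16},\ \ \tfrac85\,\theta^{2/5},\ \ 1-\tfrac85\big(\tfrac12-\theta\big)^2\Big\}.
$$

*Proof.* Write $q=q_2$ and $u:=(1-2\theta)^2$. The concavity of $x^{q-2}$ gives
$$
\Phi_q(\theta)^q\le\theta(1-\theta)\big[(1-\theta)^2+\theta^2\big]^{q-2}=2^{-q}(1-u)(1+u)^{q-2}.\tag{3.3}
$$
Since $(1-u)(1+u)\le1$ and $\frac{3-q}q>\frac25$, we obtain $2\Phi_q(\theta)\le(1-u)^{2/5}\le1-\frac25u$. This is the third bound.

Next, insert $1-\theta\le e^{-\theta-\theta^2/2}$ and $(1-\theta)^2+\theta^2\le e^{-2\theta+2\theta^2}$ in (3.3). This gives $\Phi_q(\theta)^q\le\theta e^{-1.23\theta}$. If $\beta:=1-\gamma q>0$, maximizing $\theta^\beta e^{-1.23\theta}$ yields
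$$
\Phi_q(\theta)\le\Big(\frac\beta{1.23\,e}\Big)^{\beta/q}\theta^\gamma .
$$
For $\gamma=\frac7{16}$ we have $\beta=0.0746875$, and the constant is $0.8743\ldots<\frac78$. For $\gamma=\frac25$ we have $\beta=0.154$, and the constant is $0.7992\ldots<\frac45$. ∎

*Proof of Proposition 3.5.* We may assume that $\partial H$ is the horizontal axis and meets $S$. After reflections and a horizontal translation, the vertices of $S$ are
$$
(0,-t),\quad(a,b-t),\quad(-b,a-t),\quad(a-b,a+b-t),
$$
where $a^2+b^2=1$, $0\le b\le2\rho\le a$, and $0<t\le\frac{a+b}2$. Let $\theta\le\frac12$ be the area of the part of $S$ below the axis. We show that $W$ is at least one of the three bounds in Lemma 3.6.

Let $\ell(z)$ be the length of the horizontal chord of $S$ at height $z$. If $b>0$, then
$$
\ell(z)=\frac{\big(\min\{t+z,\ b,\ a+b-t-z\}\big)_+}{ab}.
$$
Let $J\subset\mathbb R$ be the chord at height $0$, and write $\ell:=\ell(0)$. Let $\psi_\pm$ be the measure of the set of $s\in\mathbb R$ for which $S$ spans $(s,0)+\Delta(\pm e_2)$. Then
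$$
W=\tfrac45\ell+\tfrac1{10}(\psi_++\psi_-).
$$

The base of such a triangle meets $S$ exactly when $\operatorname{dist}(s,J)<2\rho$. If $t\ge b/2$, this holds for every $s$ in the projection $(-b,a)$ of $S$, because $\inf J\le0$ and $\sup J\ge\min\{a/2,a-b\}$. The section of the triangle at height $\pm z$ is centered at abscissa $s$, has length $4(\rho-z)$, and joins the two other sides. Counting the $s$ for which this section lies in $S$, we obtain
$$
\psi_\pm\ge\ell(\pm z)-4(\rho-z)\qquad\text{for }0\le z\le\rho,\text{ provided }t\ge b/2.\tag{3.4}
$$

**Case 1.** *The axis cuts off a corner: $t\le b$.* Here $\ell=\frac t{ab}$ and $\theta=\frac{t^2}{2ab}$, so $\ell^2=\frac{2\theta}{ab}\ge4\theta$. We claim that
$$
\psi_++\psi_-\ge L:=\min\{\ell+2\rho,\ 1/a\}.
$$
If $t\ge\rho$, then (3.4) with $z=\rho$ gives
$$
\psi_++\psi_-\ge\frac{\min\{b,\ a+b-t-\rho\}+(t-\rho)}{ab}\ge\frac1a .
$$
If $t<\rho$, then $t+\rho<a$. The chord at height $\rho$ therefore has length $\min\{t+\rho,b\}/(ab)\ge L$ and starts at abscissa $\inf J-\rho b/a$. The abscissas $s$ of its initial piece of length $L$ satisfy $\operatorname{dist}(s,J)<2\rho$. For these $s$, the square contains the apex of the upper triangle and meets its base. Thus $\psi_+\ge L$, and the claim is proved.

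Consequently, $W\ge\min\{\frac9{10}\ell+\frac\rho5,\ \frac45\ell+\frac1{10a}\}$. The weighted arithmetic–geometric mean inequality gives
$$
\frac9{10}\ell+\frac\rho5\ge\frac78\cdot\frac{72}{35}\sqrt\theta+\frac18\cdot\frac{8\rho}5\ge\Big[\Big(\frac{72}{35}\Big)^7\frac{8\rho}5\Big]^{1/8}\theta^{7/16}\ge\frac74\,\theta^{7/16},
$$
since the bracket exceeds $88>(7/4)^8$. It also gives
$$
\frac45\ell+\frac15\cdot\frac1{2a}\ge\Big(\frac{\ell^4}{2a}\Big)^{1/5}=\Big(\frac2{a^3b^2}\Big)^{1/5}\theta^{2/5}\ge\frac85\,\theta^{2/5},
$$
since $a^3(1-a^2)\le\frac25(\frac35)^{3/2}<\frac3{16}$ and $\frac{32}3>(\frac85)^5$.

**Case 2.** *The axis crosses two opposite sides: $t>b$.* The center of $S$ has height $y\in[0,\frac{a-b}2)$, and $\ell(z)=1/a$ for $|z-y|<\frac{a-b}2$. In particular, $\frac12-\theta=y/a\ge y$.

Put $d:=\rho-\frac{a-b}2$. Letting $z$ increase to $\min\{\rho,\frac{a-b}2\pm y\}$ in (3.4), we get $\psi_\pm\ge\frac1a-4(d\mp y)_+$. Hence
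$$
W\ge\frac1a-\frac25\max\{0,\ d+y,\ 2d\}.
$$
The inequality $(1.1a-1)^2\ge0$ gives $1/a\ge2.2-1.21a$. By the Cauchy–Schwarz inequality,
$$
\begin{aligned}
\tfrac1a-\tfrac25d&\ge2.2-0.4\rho-(1.01a+0.2b)\ge2.2-0.4\rho-\sqrt{1.0601}>1.025,\\
\tfrac1a-\tfrac45d&\ge2.2-0.8\rho-(0.81a+0.4b)\ge2.2-0.8\rho-\sqrt{0.8161}>1 .
\end{aligned}
$$
Since $1.025-\frac25y=1-\frac85y^2+\frac85(y-\frac18)^2$, we conclude that
$$
W\ge\min\{1,\ 1.025-\tfrac25y\}\ge1-\tfrac85y^2\ge1-\tfrac85\big(\tfrac12-\theta\big)^2 .
$$
This completes the proof. ∎

### 3.5. From Half-Spaces to Sets of Finite Perimeter

Define $w_Q$ by (3.2) if $n=2$, and put $w_Q(x,\nu):=\mathbf 1_Q(x)$ if $n\ge3$. For a cube $Q$ of edge length $\varepsilon$, let $B_Q$ be the concentric open ball of radius $n\varepsilon$.

The function $w_Q$ is nonnegative and vanishes for $x\notin B_Q$. It is lower semicontinuous in $(x,\nu)$ because $Q$ is open. By (3.1), disjoint cubes $Q_j$ of equal edge length satisfy
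$$
\sum_jw_{Q_j}\le1.\tag{3.5}
$$
By Lemma 3.4 and Proposition 3.5, every unit cube $S$ and every half-space $H$ with unit normal $\nu$ satisfy
$$
2\Phi_{q_n}(|H\cap S|)\le\int_{\partial H}w_S(x,\nu)\,d\mathcal H^{n-1}(x).\tag{3.6}
$$

**Lemma 3.7.** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. If $Q$ has edge length $\varepsilon$ and $E$ has finite perimeter in $B_Q$, then*
$$
2\varepsilon^{n-1}\operatorname{osc}_{q_n}(\mathbf 1_E;Q)\le\int_{B_Q}w_Q(x,\nu_E(x))\,d\mu_E(x)+\eta\varepsilon^{n-1}+C_\eta\operatorname{Exc}(E,B_Q).
$$

*Proof.* After a similarity, $Q$ is a fixed unit cube $S$. Write $B:=B_S$. Suppose that, for each $k\in\mathbb N$, a set $E_k$ violates the inequality with $C_\eta=k$. Then $\operatorname{Exc}(E_k,B)\to0$.

Testing with radial cutoff functions gives $|D\mathbf 1_{E_k}(B)|\le\mathcal H^{n-1}(\partial B)$, so the masses $\mu_{E_k}(B)$ are bounded. Pass to a subsequence along which $\mathbf 1_{E_k}\to\mathbf 1_F$ in $L^1(B)$, the measures $\mu_{E_k}$ converge weakly-$*$ in $B$ to some $\mu\ge0$, and the unit vectors attaining the excess converge to some $\nu$. By the Cauchy–Schwarz inequality,
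$$
\int_B|\nu_{E_k}-\nu|\,d\mu_{E_k}\to0.\tag{3.7}
$$
It follows that $D\mathbf 1_F=\nu\mu$. Since $B$ is convex, $\mathbf 1_F$ is a nondecreasing function of $x\cdot\nu$ in $B$. Thus, up to a null set, $F=H\cap B$ for a half-space $H$ with normal $\nu$, whose boundary may miss $B$. In particular, $\mu=|D\mathbf 1_F|$ is surface measure on $\partial H\cap B$.

By (3.7), the images of $\mu_{E_k}$ under $x\mapsto(x,\nu_{E_k}(x))$ converge weakly-$*$ to $\mu\otimes\delta_\nu$ on $B\times\mathbb S^{n-1}$. As $w_S$ is nonnegative and lower semicontinuous, the violated inequalities give in the limit
$$
2\Phi_{q_n}(|H\cap S|)\ge\int_{\partial H}w_S(x,\nu)\,d\mathcal H^{n-1}(x)+\eta .
$$
This contradicts (3.6). ∎

### 3.6. Proof of the Main Theorem

*Proof of Theorem 3.1.* Write $P:=P(E,Q_0)$.

**Step 1.** *The lower bound.* A bisected cube has oscillation $\frac12$ for every $q$. Hence
$$
I^*_{\varepsilon,q}(E)\ge\tfrac12\varepsilon^{n-1}\min\{\lfloor\varepsilon^{1-n}\rfloor,\ N_\varepsilon(Q_0)\},
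$$
and it suffices to show that $\liminf_{\varepsilon\to0^+}\varepsilon^{n-1}N_\varepsilon(Q_0)\ge P$.

If $P=\infty$, the right-hand side in Lemma 3.3 is unbounded in $\phi$ for $U=Q_0$ and some coordinate vector $\nu$, and we are done.

If $P<\infty$, cut $Q_0$ by finitely many $\mu_E$-null hyperplanes into open boxes $U_k$ of diameter at most $\delta$. For $U=U_k$, the supremum over $\nu$ and $\phi$ in Lemma 3.3 is at least $|D\mathbf 1_E(U_k)|$. Since $N_\varepsilon(Q_0)\ge\sum_kN_\varepsilon(U_k)$, Lemma 3.2 gives
$$
\liminf_{\varepsilon\to0^+}\varepsilon^{n-1}N_\varepsilon(Q_0)\ge\sum_k|D\mathbf 1_E(U_k)|\ge P-\omega(\delta).
$$
Now let $\delta\to0^+$.

**Step 2.** *The upper bound.* By monotonicity, we may take $q=q_n$. Lemma 3.6 gives $\Phi_q\le\Phi_{q_2}\le\frac12$, so $I^*_{\varepsilon,q}(E)\le\frac12$. It remains to prove that $\limsup_{\varepsilon\to0^+}2I^*_{\varepsilon,q}(E)\le P$ when $P<\infty$.

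Fix $\eta>0$ and a family $\{Q_j\}$ admissible for $I^*_{\varepsilon,q}$. To the cubes with $B_{Q_j}\subset Q_0$ we apply Lemma 3.7. By comparison of volumes, no point lies in more than $(4n)^n$ of these balls.

The remaining cubes lie in $V_\varepsilon:=\{x\in Q_0:\operatorname{dist}(x,\partial Q_0)<2n\varepsilon\}$. Since $\Phi_q$ is continuous and vanishes where $\Phi_1$ does, we have $2\Phi_q\le\eta+C'_\eta\Phi_1$ for some constant $C'_\eta$. By (1.1), these cubes satisfy
$$
2\varepsilon^{n-1}\operatorname{osc}_q(\mathbf 1_E;Q_j)\le\eta\varepsilon^{n-1}+CC'_\eta\,\mu_E(Q_j).
$$

Sum over the at most $\varepsilon^{1-n}$ cubes, and use (3.5) and Lemma 3.2. This yields
$$
2I^*_{\varepsilon,q}(E)\le P+\eta+(4n)^nC_\eta\,\omega(2n\varepsilon)+CC'_\eta\,\mu_E(V_\varepsilon).
$$
The last two terms tend to $0$ with $\varepsilon$, and $\eta$ is arbitrary. This completes the proof of Theorem 3.1. ∎

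**Remark 3.8.** Several ingredients have earlier sources.

- Approximating $E$ by the cubes in which it has density above $\frac12$, and sliding a cube until it is bisected, both appear in [1, Section 3.2] for sets of infinite perimeter. The count in Lemma 3.3 loses no constant, which is why it also covers finite perimeter.
- Lemma 3.4 is the inequality of [6, Proposition 5.12]. The use of concavity together with the second moment, and the square that appears for $n=2$, are from [6, Lemma 5.13]. The Jensen step removes the separate calculus argument for $n\ge3$.
- The idea of mixing the chord length with a second quantity that can be summed over disjoint squares is from [6, Lemma 5.17], where translates of the square are used. Fact (3.1) is Pasch's classical observation that a line cannot cross all three sides of a triangle. It is a convex version of the fact that only one player can win the game of Y.
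- The excess is due to De Giorgi, and the convergence of sets of vanishing excess to a half-space is standard; see [7].

## 4. Preduals, Characteristic Functions, and the Optimal Exponent

For $s\in(1,\infty]$, an *$s$-block* is a function $b$ that vanishes outside the cubes of some $\{Q_j\}\in\mathscr F_\varepsilon$ and satisfies
$$
\int_{Q_j}b=0\quad\text{and}\quad\|b\|_{L^s(Q_j)}\le\varepsilon^{n/s-1}\qquad\text{for all }j.
$$
Every block has $L^1$ norm at most $1$. Let $\mathcal H_s\subset L^1(Q_0)$ be the Banach space of sums $\sum_m\lambda_mb_m$ of $s$-blocks with $\sum_m|\lambda_m|<\infty$, normed by the infimum of $\sum_m|\lambda_m|$.

**Corollary 4.1** ([6, Theorems 3.5 and 3.8]). *Let $s\in(1,\infty)$. Then $\mathcal H_s^*=\mathcal B_{s'}$ with equivalent norms, and $\mathcal H_s=\mathcal H_\infty$ if and only if $s>n$.*

*Proof.* For $r\in(1,\infty]$ and $f\in L^{r'}(Q_0)$, duality on each cube gives
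$$
\tfrac12\|f\|_{\mathcal B_{r'}}\le\sup\Big\{\Big|\int fb\Big|:b\text{ is an }r\text{-block}\Big\}\le\|f\|_{\mathcal B_{r'}}.\tag{4.1}
$$
Mean-zero functions in the unit ball of $L^s$ are blocks. Hence a functional on $\mathcal H_s$ is represented on all blocks by some $f\in L^{s'}$, unique modulo constants, and (4.1) shows that its norm is comparable to $\|f\|_{\mathcal B_{s'}}$.

Conversely, the truncations of $f\in\mathcal B_{s'}$ are bounded and have norm at most $2\|f\|_{\mathcal B_{s'}}$. They define uniformly bounded functionals that converge on every block, and hence on $\mathcal H_s$. This proves the duality.

By Banach's closed range theorem, the bounded inclusion $\mathcal H_\infty\subset\mathcal H_s$ is onto if and only if its adjoint is bounded below. By (4.1), this means that $\|f\|_{\mathcal B_{s'}}\lesssim\|f\|_{\mathcal B}$ for all $f\in\mathcal B_{s'}$. For $s>n$, this is Theorem 2.2. For $s\le n$, it fails for the partial sums of the series $\sum_kf_k$ in the proof of that theorem. ∎

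**Corollary 4.2** ([6, Theorem 4.2(ii)]). *If $q\in(0,\frac n{n-1}]$, then, uniformly over measurable $E\subset Q_0$,*
$$
\|\mathbf 1_E\|_{\mathcal B_q}\sim\|\mathbf 1_E\|_{\mathcal B}\sim\min\{1,P(E,Q_0)\}.
$$
*The first equivalence fails for every larger $q$.*

*Proof.* The upper bounds follow from (1.1) and $\Phi_q\le1$. Lemma 3.3, applied to $U=Q_0$ and the coordinate vectors, gives $\|\mathbf 1_E\|_{\mathcal B_q}\ge\frac12\min\{1,P(E,Q_0)/n\}$. Finally, for $q>\frac n{n-1}$ and $E=(0,\delta)^n$ with $\delta$ small, we have $\|\mathbf 1_E\|_{\mathcal B_q}\ge\Phi_q(\delta^n)\sim\delta^{n/q}$, whereas $\|\mathbf 1_E\|_{\mathcal B}\sim\delta^{n-1}$. ∎

**Remark 4.3.** The planar exponent cannot be raised much, as the following example from [6, Proposition 6.1] shows. Let $E:=\{x\in Q_0:x_1+x_2<\frac14\}$, which has perimeter $P=\sqrt2/4$, and fix $t\in(0,1]$. Cut the $(x_1,x_2)$-plane into parallel strips of width $\varepsilon$, each meeting the line $x_1+x_2=\frac14$ in a segment of length $\varepsilon\sqrt{1+t^2}$. In each strip, take the two squares whose common edge passes through the midpoint of that segment. The line cuts the fraction $t/8$ from each square.

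Taking products with a grid in the other variables gives $(2P/\sqrt{1+t^2}+o(1))\varepsilon^{1-n}$ disjoint cubes in $Q_0$, an admissible number. So the perimeter formula fails whenever $4\Phi_q(t/8)>\sqrt{1+t^2}$. For $t=\frac45$, this happens for all $q\ge2.1541$ [6, Remark 6.2]. The optimal planar exponent therefore lies in $[2.115,\,2.1541]$; we do not determine it.
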